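\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\pr}{pr}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title{Stanley depth of monomial ideals generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\ne0$ be a monomial ideal in $S=K[x_1,\dots,x_n]$ generated in degrees at
most $d$. We prove that the Stanley depth of $I$ is at least $n/(\log_2 2n)^{C}$,
where $C$ depends only on $d$. We also disprove Shen's conjectured lower bound
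$d+\floor{\frac{n-d}{d+1}}$ for squarefree ideals generated in degree $d$. It
fails for $d=4$, and for large $d$ it fails by a factor exponential in $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $S=K[x_1,\dots,x_n]$, and $I\subset S$ a nonzero monomial
ideal. A \emph{Stanley decomposition} of $I$ is a finite direct sum of vector
spaces $I=\bigoplus_i u_iK[Z_i]$, in which each $u_i$ is a monomial and each
$Z_i$ is a set of variables. The \emph{Stanley depth} $\sdepth(I)$ is the largest
value of $\min_i|Z_i|$ over all such decompositions. We write
$[n]=\{1,\dots,n\}$, and logarithms are to base $2$.

Stanley \cite{St} conjectured that the Stanley depth of a multigraded module is
at least its depth. Duval, Goeckner, Klivans and Martin \cite{DGKM} found a
counterexample of the form $S/I$. The problem that held up work on the conjecture
remains: how can one construct good decompositions for large classes of ideals?
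Bir\'o et al.\ \cite{BHKTY} showed that the maximal ideal has Stanley depth
$\ceil{n/2}$. Shen \cite{Sh09} obtained the value $n-\floor{m/2}$ for complete
intersections with $m$ generators, and asked whether this is a lower bound for
every squarefree ideal with $m$ generators. Keller and Young \cite{KY} proved that
it is, and Okazaki \cite{Ok} extended the bound to all monomial ideals.

That bound says nothing when $m\ge2n$, while an ideal generated in degree $d$ may
have about $n^d/d!$ generators. So one wants a bound in terms of the degree. In
\cite[Section 2]{Sh13} Shen made a conjecture which, for a squarefree ideal
generated in degree $d$, reads
\begin{equation}\label{shen}
 \sdepth(I)\ge d+\Bigl\lfloor\frac{n-d}{d+1}\Bigr\rfloor .
\end{equation}
The right side is the value predicted for the squarefree Veronese ideal in
\cite{Ci,KSSY}. The best general result in this direction that we know is due to
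Fl{\o}ystad and Herzog \cite{FH}. It gives a bound of order $\sqrt n$ for
squarefree ideals, and is recalled in Theorem \ref{fh}. Our main result, Theorem
\ref{main}, shows that the true exponent of $n$ is $1$ in every degree, and that
squarefreeness is not needed. If $I$ is generated in degrees at most $d$, then
\[
 \sdepth(I)\ge \frac{n}{(\log 2n)^{C(d)}} .
\]
Thus \eqref{shen} holds up to a power of $\log n$. We also show that \eqref{shen}
itself is false. We do not decide whether the logarithmic factor can be removed.

We work with the posets of Herzog, Vladoiu and Zheng \cite{HVZ}. Given a finite
set $V$ of variables and integers $D_v\ge0$, put
$B(V)=\prod_{v\in V}\{0,\dots,D_v\}$, ordered componentwise. For $a\in B(V)$ and
$Z\subset V$, the \emph{box} with \emph{free set} $Z$ is
\[
 \langle a,Z\rangle=\{y\in B(V): y_v\ge a_v\text{ for }v\in Z,\
 y_v=a_v\text{ for }v\notin Z\}.
\]
It can be sliced into boxes with free set $Z'$, for any $Z'\subset Z$. A set that
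does not depend on the coordinates in $Z$ is a disjoint union of boxes with free
set $Z$. Call a set \emph{$g$-good} if it is a disjoint union, possibly empty, of
boxes with at least $g$ free variables. An up-set has \emph{width} at most $d$ if
each of its minimal elements has at most $d$ nonzero coordinates.

If the $D_v$ bound the exponents in the generators of $I$, the exponent vectors of
$I$ in $B(V)$ form an up-set $P_I$. If $P_I$ is $g$-good, then $\sdepth(I)\ge g$.
Indeed, under truncation of exponents at the $D_v$, the preimage of
$\langle a,Z\rangle$ is the monomial basis of $x^aK[Z\cup\{v:a_v=D_v\}]$. For
squarefree $I$ we take all $D_v=1$ and regard $P_I$ as a family of sets. Then
$\sdepth(I)\ge g$ if and only if $P_I$ has a partition into intervals whose tops
have at least $g$ elements \cite{HVZ}.

The main theorem is proved by induction on $d$. We divide the variables into
$O(\log n)$ parts. A generator that meets two parts has at most $d-1$ variables in
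each, so induction applies to it one part at a time. Section 2 provides a
partition that lets us combine such generators with the remaining ones. Section 3
treats the generators lying within a single part. There we construct a signed
decomposition, shorten it by a random regrouping, and turn it into a true
partition. The idea of using extra coordinates to pass from weak partitions to
true ones comes from Gruslys, Leader and Tan \cite{GLT}; see also \cite{GLTo}.
Section 4 completes the induction, and Section 5 contains the counterexamples to
\eqref{shen}.

\section{Partitions into cells}

We need the following result only for the fact that its bound tends to infinity.

\begin{thm}[{\cite[Section 3]{FH}}]\label{fh}
If $(2h+1)(h+1)\le n+1$, then every nonzero squarefree monomial ideal in $S$ has
Stanley depth at least $2h+1$.
\end{thm}

\begin{df}
Let $N,P_1,\dots,P_u$ be subsets of a finite set $\Omega$. The \emph{cell} with
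\emph{negative set} $N$ and \emph{positive sets} $P_1,\dots,P_u$ is
\[
 \Gamma(N;P_1,\dots,P_u)=\{H\subset\Omega: H\cap N=\emptyset,\
 H\cap P_i\ne\emptyset\text{ for all }i\}.
\]
These sets are part of the data of the cell. Empty cells are allowed.
\end{df}

An intersection of cells is a cell: take the union of the negative sets and list
all the positive sets. The complement of $\Gamma(N;P_1,\dots,P_u)$ is the disjoint
union
\begin{equation}\label{compl}
 \bigsqcup_{i=1}^u\Gamma(P_i;P_1,\dots,P_{i-1})\ \sqcup\
 \Gamma(\emptyset;P_1,\dots,P_u,N).
\end{equation}

\begin{prop}\label{cells}
For all $d,k\ge0$ there are a finite set $\Omega$ and a partition of the family of
nonempty subsets of $\Omega$ into cells, such that $\Omega$ cannot be covered by
at most $d$ negative sets and at most $k$ positive sets of these cells.
\end{prop}

\begin{proof}
We use induction on $d$, for all $k$ at once. For $d=0$ take $\Omega=[k+1]$ and
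the cells $\Gamma([i-1];\{i\})$. Let $d\ge1$. Take a set $X$ and cells
$\Gamma_1,\dots,\Gamma_q$ that work for the pair $(d-1,k+d^2)$, and let $N_j$ be
the negative set of $\Gamma_j$.

\step1
By Theorem \ref{fh} we may choose $s>k$ such that all nonzero squarefree ideals in
at least $s$ variables have Stanley depth greater than $k$. Put
\[
 \Xi=\{(J,i):J\subset[q],\ |J|\le d,\ i\in[s]\},\qquad
 \Xi_j=\{(J,i)\in\Xi:j\in J\}.
\]
The \emph{core} of a nonempty $G\subset\Xi$ is $\{j:G\subset\Xi_j\}$. It has at
most $d$ elements. For $|J|\le d$, the nonempty sets with core $J$ form an up-set
in the Boolean lattice on $\{(J',i)\in\Xi:J\subset J'\}$, a set with at least $s$
elements. Partition this up-set into intervals whose tops have more than $k$
elements. Doing so for all $J$, we partition the nonempty subsets of $\Xi$ into
intervals $Q$, each having a constant core $J(Q)$.

\step2
Let $\Lambda$ consist of the symbol $0$ and all pairs $(Q,j)$ with $j\in J(Q)$.
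Put $\Omega=X^\Lambda\sqcup\Xi$, and let $\pr_0$ and $\pr_{Q,j}$ be the
projections $X^\Lambda\to X$. Write a subset of $\Omega$ as $H\sqcup G$, with
$H\subset X^\Lambda$ and $G\subset\Xi$. The nonempty subsets are partitioned by
the following conditions:
\begin{itemize}
\item[$(A_j)$] $\pr_0(H)\in\Gamma_j$ and $G\subset\Xi_j$;
\item[$(B_Q)$] $G\in Q$, and $\pr_0(H)\notin\Gamma_j$ for every $j\in J(Q)$.
\end{itemize}
Condition $(A_j)$ defines a cell with negative set
$\pr_0^{-1}(N_j)\cup(\Xi\setminus\Xi_j)$. We say it has type $A$.

To split $(B_Q)$ into cells, apply \eqref{compl} to each condition
$\pr_0(H)\notin\Gamma_j$. Every alternative but the last has negative set
$\pr_0^{-1}(P)$, for a positive set $P$ of $\Gamma_j$. In the last alternative,
$\pr_0(H)$ meets all positive sets of $\Gamma_j$ and the set
$H'=H\cap\pr_0^{-1}(N_j)$ is nonempty. We express the latter requirement as the
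disjoint union of the conditions $\pr_{Q,j}(H')\in\Gamma_l$, for $l\in[q]$. The
$l$th of these is a cell with negative set
$\pr_0^{-1}(N_j)\cap\pr_{Q,j}^{-1}(N_l)$ and positive sets
$\pr_0^{-1}(N_j)\cap\pr_{Q,j}^{-1}(P)$, where $P$ runs over the positive sets of
$\Gamma_l$.

Now choose one alternative for each $j\in J(Q)$ and intersect with $G\in Q$. If
$Q=[C,T]$, this last condition has negative set $\Xi\setminus T$, and its positive
sets are the singletons in $C$. We say the resulting cells have type $Q$.

Every positive set that we have introduced is either a singleton in $\Xi$, or lies
in the preimage, under one projection, of a positive set of some $\Gamma_l$.

\step3
Take $d$ of the new cells, with repetitions allowed, and $k$ positive sets. We
find a point outside the $d$ negative sets and the $k$ positive sets.

Suppose that the cells are $(A_{j_1}),\dots,(A_{j_d})$. The $s$ points
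$(\{j_1,\dots,j_d\},i)$ avoid all the negative sets, and at most $k$ of them lie
in the positive sets. Suppose next that all the cells have the same type
$Q=[C,T]$. Then the same argument applies to the points of $T$.

In the remaining case each type occurs at most $d-1$ times. We choose a point of
$X^\Lambda$ one coordinate at a time. Coordinate $0$ has to avoid at most $d-1$
sets $N_j$, which come from the cells of type $A$. It also has to avoid at most
$d^2+k$ positive sets in $X$, namely at most $d$ for each other cell and one for
each of the $k$ given positive sets. Coordinate $(Q,j)$ has to avoid at most $d-1$
sets $N_l$, which come from the cells of type $Q$, and at most $k$ positive sets
in $X$. All these choices are possible by the induction hypothesis.
\end{proof}

\section{Sums of ideals in disjoint sets of variables}

In this section $d,t,g$ and $\lambda\ge2$ are positive integers, and
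\begin{equation}\label{size}
 |V|\le2^\lambda,\qquad D_v<2^\lambda\quad(v\in V).
\end{equation}
Each variable will have one of $t$ colours, and $V$ will be divided into
\emph{parts}.

\begin{df}
A \emph{bead} is a set of $t$ variables from one part, one of each colour. A box
is \emph{wide} if its free set contains $g$ disjoint beads from the same part. A
set is wide if it is a disjoint union of wide boxes. If $V'$ is a union of parts
and $F\colon B(V')\to\mathbb Z$, then $\|F\|$ is the least number of functions
$\pm\one_T$, with $T$ wide, whose sum is $F$.
\end{df}

Clearly $\|\cdot\|$ is subadditive. If $F$ does not depend on the variables in $g$
disjoint beads from one part, then all its level sets are wide, so
\begin{equation}\label{level}
 \|F\|\le2\max|F|.
\end{equation}
Let $W$ be a part outside $V'$. If $T_y\subset B(V')$ is wide for each
$y\in B(W)$, then so is $\bigcup_yT_y\times\{y\}$. Collecting positive and
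negative terms separately, we get, for $F\colon B(V')\times B(W)\to\mathbb Z$,
\begin{equation}\label{fibre}
 \|F\|\le2\max_{y\in B(W)}\|F(\cdot,y)\|.
\end{equation}

We start with a simple form of H{\aa}stad's switching lemma \cite{Ha}. The degree
of a function of Boolean variables means the degree of its multilinear polynomial.

\begin{lem}\label{switch}
Let $\varphi=\prod_{e\in\mathcal H}(1-\prod_{s\in e}z_s)$ be a function of Boolean
variables $z_s$, $s\in[r]\times[p]$, where every $e\in\mathcal H$ has at most $d$
elements. For $w\in[p]^r$, obtain $\varphi_w$ by setting $z_{i,c}=1$ whenever
$c\ne w_i$. If $w$ is uniformly random, then
$\Pr(\deg\varphi_w\ge k)\le(2d/p)^k$ for all integers $k\ge0$.
\end{lem}

\begin{proof}
We use induction on $k$. We may assume that $k\ge1$ and that $\mathcal H$ has a
member $e$. If $\deg\varphi_w\ge k$, then $\varphi_w\ne0$, so $e$ contains a pair
$(i,c)$ with $c=w_i$. Moreover, one of the substitutions $z_{i,c}=0$ and
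$z_{i,c}=1$ leaves a function of degree at least $k-1$. There are at most $2d$
choices of the pair and the substitution. For each, the event $w_i=c$ has
probability $1/p$. Given this event, the function that is left has the same form,
with $[r]\setminus\{i\}$ in place of $[r]$, and induction applies.
\end{proof}

From now on put
\[
 p=72d,\qquad \eta=\frac1{4\log(3p)},\qquad b=4p\lambda tg.
\]
The next lemma says that one more part can be used to shorten a signed
decomposition.

\begin{lem}\label{compress}
Let $V'$ be a union of parts, and let $W$ be another part, consisting of $b$
disjoint beads. Let $f$ be the indicator function of the complement of an up-set
of width at most $d$ in $B(W)$. Suppose that $F\colon B(V')\to\{0,1\}$ satisfies
$\|F\|\le M$, where $M$ is an integer with
$2^{8\lambda/\eta}\le M\le2^{2\lambda tg}$. Then $\|F\otimes f\|\le M^{1-\eta/2}$.
\end{lem}

\begin{proof}
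Let $r=\floor{\eta\log M}$. Then $1\le r\le2\lambda tg$ and $(3p)^r\le M^{1/4}$.
Choose disjoint blocks $W_{i,c}\subset W$, for $(i,c)\in[r]\times[p]$, each
consisting of $\floor{b/(rp)}\ge b/(2rp)$ beads. Any $r/2$ or more blocks together
contain at least $b/(4p)\ge g$ beads.

\step1
Let $\sigma_{i,c}$ be the operator on functions on $B(W)$ that substitutes $0$ for
the coordinates in $W_{i,c}$. These operators commute. For $w\in[p]^r$ and
$A\subset[r]$ define
\[
 \Delta_{w,A}=\prod_{i\in A}(1-\sigma_{i,w_i})\prod_{i\notin A}\sigma_{i,w_i}\,f,
 \qquad R_w=\sum_{|A|>r/2}\Delta_{w,A}.
\]
Then $\sum_A\Delta_{w,A}=f$ for each $w$. Also $|\Delta_{w,A}|\le2^{|A|}$ and
$|R_w|\le3^r$. The function $\Delta_{w,A}$ does not depend on the blocks
$W_{i,w_i}$ with $i\notin A$.

Fix $y\in B(W)$. Let $\varphi(z)$ be the value of $f$ at the point obtained from
$y$ by replacing with $0$ the blocks for which $z_{i,c}=0$. This function has the
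form required in Lemma \ref{switch}. There is one set $e$ for each minimal element
$u\le y$ of the up-set, and it lists the blocks meeting the support of $u$. The
number $\Delta_{w,A}(y)$ is the coefficient of $\prod_{i\in A}z_{i,w_i}$ in
$\varphi_w$. Since $2d/p=1/36$, we conclude that
\begin{equation}\label{rare}
 \#\{w:R_w(y)\ne0\}\le6^{-r}p^r .
\end{equation}

\step2
Write $F$ as a sum of $M$ terms $\pm\one_T$ with $T$ wide, possibly empty. Assign
to each term an independent uniform word in $[p]^r$. Let $M_w$ be the number of
terms assigned to $w$, and let $F_w$ be their sum. The expectations of $M_w$ and
$F_w(y')$ are $M/p^r$ and $F(y')/p^r$. Put $\tau=4^\lambda$. By Hoeffding's
inequality \cite{Ho}, each of these random variables deviates from its mean by
more than $\tau\sqrt M$ with probability at most $2e^{-2\tau^2}$. By \eqref{size}
there are at most $2^{3\lambda2^\lambda}$ pairs $(w,y')$, and
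$4\cdot2^{3\lambda2^\lambda}e^{-2\tau^2}<1$. So some assignment satisfies
\[
 \max|F_w|\le2\tau\sqrt M,\qquad \|F_w\|\le M_w\le M/p^r+\tau\sqrt M
 \qquad\text{for all }w.
\]

\step3
Expand $f$ differently for each $w$:
\[
 F\otimes f=\sum_w\sum_{|A|\le r/2}F_w\otimes\Delta_{w,A}+\sum_wF_w\otimes R_w .
\]
Inequality \eqref{level} applies to each term of the double sum. Its total
contribution to $\|F\otimes f\|$ is therefore at most $4\tau(3p)^r\sqrt M$. By
\eqref{fibre} and \eqref{rare}, the last sum contributes at most
\[
 2\cdot6^{-r}p^r\cdot3^r\,(M/p^r+\tau\sqrt M)\le2^{1-r}M+2\tau p^r\sqrt M .
\]
Hence $\|F\otimes f\|\le6\tau M^{3/4}+4M^{1-\eta}\le10\tau M^{1-\eta}$. Finally
$10\tau\le2^{4\lambda}\le M^{\eta/2}$.
\end{proof}

A short signed decomposition can be turned into a partition by means of perfect
matchings in the graph of a hypercube.

\begin{lem}\label{match}
Let $m,q\ge1$ and $N=2\ceil{\log(2m+1)}+q+2$. Suppose that
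$V=V'\sqcup W'_1\sqcup\dots\sqcup W'_N$, where each $W'_i$ is a part containing
$g$ disjoint beads. Let $\alpha\colon B(V)\to\{0,1\}^N$ be a map whose $i$th
coordinate depends only on the variables in $W'_i$. Then there are disjoint sets
$\Lambda_0,\dots,\Lambda_q\subset\{0,1\}^N\setminus\{0\}$ with the following
property. For each $j$ and each $G\subset B(V')$ with $\|\one_G\|\le m$, the set
\begin{equation}\label{lane}
 \alpha^{-1}(\Lambda_j)\ \cup\ \{y:\alpha(y)=0,\ y|_{V'}\in G\}
\end{equation}
is wide.
\end{lem}

\begin{proof}
Consider the grid graph $\{0,\dots,2m\}^2\times\{0,1\}$. It contains the disjoint
paths
\[
 \{(i,2k,0):0\le i\le2m\}\quad(0\le k\le m),\qquad
 \{(2l,i,1):0\le i\le2m\}\quad(1\le l\le m),
\]
which we call rows and columns. Each row is joined to each column by the edge from
$(2l,2k,0)$ to $(2l,2k,1)$. Deleting the ends of this edge from the two paths
leaves paths with even numbers of vertices. So any union of equally many rows and
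columns has a perfect matching. Row $0$ with $(0,0,0)$ deleted has one as well.

Since a hypercube has a Hamiltonian path, the grid embeds as a subgraph of the
hypercube of dimension $N-q-1$. Choose an embedding $\iota$ with $\iota(1,0,0)=0$.
Let $e_0,\dots,e_q$ be the unit vectors in the other $q+1$ coordinates. For fixed
$j$, send $(0,0,0)$ to $0\in\{0,1\}^N$, and send every other vertex $u$ of a row
or column to $(\iota(u),e_j)$. This map is injective and preserves all edges used
above. Let $\Lambda_j$ be its image with $0$ removed, and identify the rows and
columns with their images.

Write $\one_G=\sum_{k=1}^m(\one_{T_k}-\one_{T'_k})$ with $T_k$ and $T'_k$ wide.
For $1\le k\le m$, remove from \eqref{lane} the two sets
\[
 \{y:y|_{V'}\in T_k,\ \alpha(y)\in\text{row }k\},\qquad
 \{y:y|_{V'}\in T'_k,\ \alpha(y)\in\text{column }k\}.
\]
These $2m$ sets are wide and disjoint.

Now fix $y'=y|_{V'}$. What remains over $y'$ is the preimage under $\alpha$ of a
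set of vertices of the hypercube. Among the rows and columns numbered
$1,\dots,m$, the remaining columns outnumber the remaining rows by $\one_G(y')$.
All of row $0$ remains if $y'\in G$, and all of it except $0$ remains otherwise.
In both cases the set of vertices has a perfect matching. For an edge of the
matching in direction $i$, the set of $y$ with $y|_{V'}=y'$ and $\alpha(y)$ on
this edge does not depend on $W'_i$. Hence it is wide.
\end{proof}

\begin{prop}\label{inner}
Given $d,t,q$, there is a constant $c\ge1$ with the following property. Suppose
that \eqref{size} holds and that $|V|\ge c\lambda^2g$. Then $V$ can be coloured
with $t$ colours and divided into parts so that the following is true. For each
part $W$ let $J_W\subset B(W)$ be an up-set of width at most $d$, and put
\[
 E=\{y\in B(V):y|_W\notin J_W\text{ for every part }W\}.
\]
Then $B(V)\setminus E$ is a disjoint union of wide sets $U_0,\dots,U_q$ such that
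$U_j\cup E$ is wide for $1\le j\le q$.
\end{prop}

\begin{proof}
We take $c\ge t$, so that $tg\le2^\lambda$. Put $M_0=2^{2\lambda tg}$ and
$M_{\ell+1}=\floor{M_\ell^{1-\eta/2}}$. Let $L$ be the first index with
$M_L<2^{8\lambda/\eta}$. Since $\log M_0\le2\lambda2^\lambda$, we have
$L=O(\lambda)$. Put $m=M_L+1$ and take $N=O(\lambda)$ as in Lemma \ref{match}. The
implied constants depend only on $d,t,q$.

Form a part $W_0$ of $g$ beads, parts $W_1,\dots,W_L$ of $b$ beads each, and parts
$W'_1,\dots,W'_N$ of $g$ beads each. This takes $O(\lambda^2g)$ variables, which
determines $c$. Add the unused variables to $W'_N$, with arbitrary colours.

Let $f_\ell$ be the indicator function of $B(W_\ell)\setminus J_{W_\ell}$. By
M\"obius inversion on a product of $tg$ chains, $f_0$ is an integer combination of
the indicators of the wide boxes $\langle a,W_0\rangle$, with coefficients of
absolute value at most $2^{tg}$. There are at most $2^{\lambda tg}$ such boxes, so
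$\|f_0\|\le M_0$. Lemma \ref{compress} now gives
$\|f_0\otimes\dots\otimes f_L\|\le M_L$. Put $V'=W_0\cup\dots\cup W_L$, and let
$E'\subset B(V')$ be the support of this product. Since $B(V')$ is wide, both
$\|\one_{E'}\|$ and $\|1-\one_{E'}\|$ are at most $m$.

Define $\alpha_i(y)=1$ if $y|_{W'_i}\in J_{W'_i}$, and $\alpha_i(y)=0$ otherwise.
Then $E=\{y:\alpha(y)=0,\ y|_{V'}\in E'\}$. Every preimage under $\alpha$ is wide,
because it does not depend on $W_0$. For $1\le j\le q$ put
$U_j=\alpha^{-1}(\Lambda_j)$. Then $U_j\cup E$ is wide by Lemma \ref{match}. Let
$U_0$ be the rest of $B(V)\setminus E$. It is the disjoint union of a preimage
under $\alpha$ and the set \eqref{lane} with $j=0$ and $G=B(V')\setminus E'$. So
it is wide too.
\end{proof}

\section{Ideals generated in bounded degree}

\begin{thm}\label{main}
For every $d\ge0$ there is a constant $C_d$ with the following property. Let
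$I\subset K[x_1,\dots,x_n]$ be a nonzero monomial ideal whose minimal generators
each involve at most $d$ variables, with exponents at most $D$, where $D\ge1$.
Then
\[
 \sdepth(I)\ge\frac{n}{(\log4nD)^{C_d}} .
\]
In particular, if $I$ is generated in degrees at most $d$, then
$\sdepth(I)\ge n/(\log2n)^{C}$ for a constant $C$ depending only on $d$.
\end{thm}

\begin{proof}
We prove the following statement by induction on $d$.
\begin{itemize}
\item[$(*_d)$] If $\lambda\ge2$ and \eqref{size} holds, then every up-set of width
at most $d$ in $B(V)$ is $|V|/\lambda^{C_d}$-good.
\end{itemize}
The theorem follows on taking $\lambda=\floor{\log4nD}$. An up-set of width $0$ is
empty or is all of $B(V)$, so $C_0=0$ works. Let $d\ge1$ and assume $(*_{d-1})$.

\step1
Let $\langle a,Z\rangle$ be a box. Let $H_1,\dots,H_\beta$ be up-sets whose
minimal elements have at most $d-1$ nonzero coordinates in $Z$. We claim that
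\begin{equation}\label{inter}
 \langle a,Z\rangle\cap H_1\cap\dots\cap H_\beta
 \quad\text{is }|Z|/\lambda^{\beta C_{d-1}}\text{-good}.
\end{equation}
After translation by $-a$, the box is a product of chains indexed by $Z$, and its
intersection with $H_1$ is an up-set of width at most $d-1$. So $(*_{d-1})$ splits
this intersection into boxes with free sets $Z'\subset Z$ of size at least
$|Z|/\lambda^{C_{d-1}}$. Repeat the argument in each of these boxes with $H_2$,
and so on.

\step2
Take $\Omega$ and cells $\Gamma_1,\dots,\Gamma_q$ from Proposition \ref{cells},
with $k=d$. Let $\mathcal C$ be the collection of all their negative and positive
sets. No $d$ members of $\mathcal C$ cover $\Omega$. Put $t=|\mathcal C|$, and
choose $\beta$ so that each cell has fewer than $\beta$ positive sets. Let $c$ be
the constant of Proposition \ref{inner}. All these data depend only on $d$. We
show that one can take
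\[
 C_d=\beta C_{d-1}+2+\log(2c).
\]

Let $U\subset B(V)$ be an up-set of width at most $d$. We may assume that
$0\notin U$ and $V\ne\emptyset$. Slicing along one coordinate shows that $U$ is
$1$-good, which suffices if $|V|<c\lambda^2$. Otherwise put
$g=\floor{|V|/(c\lambda^2)}\ge|V|/(2c\lambda^2)$, and colour and divide $V$ as in
Proposition \ref{inner}. We use the members of $\mathcal C$ as the colours. For
each part $W$, let $J_W$ be generated by the minimal elements of $U$ supported in
$W$. The proposition provides the sets $E$ and $U_0,\dots,U_q$.

\step3
Call a minimal element $u$ of $U$ \emph{crossing} if its support is not contained
in one part. The variables in its support have at most $d$ colours. So we can
choose $\omega(u)\in\Omega$ that belongs to none of these colours. For
$A\subset\Omega$, let $H_A$ be the up-set generated by the crossing $u$ with
$\omega(u)\in A$. These up-sets have two properties.
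\begin{enumerate}
\item[(a)] The minimal elements of $H_A$ have at most $d-1$ nonzero coordinates in
any one part.
\item[(b)] For $A\in\mathcal C$, the set $H_A$ does not depend on the variables of
colour $A$.
\end{enumerate}
For $y\in B(V)$ put $\omega[y]=\{\omega(u):u\text{ crossing},\ u\le y\}$. Then
$y\in H_A$ exactly when $\omega[y]$ meets $A$. The sets
$Y_j=\{y:\omega[y]\in\Gamma_j\}$ form a partition of $H_\Omega$. Since
$U=(B(V)\setminus E)\cup H_\Omega$, we obtain
\begin{equation}\label{final}
 U=U_0\ \sqcup\ \bigsqcup_{j=1}^q\bigl((U_j\cup E)\cap Y_j\bigr)\ \sqcup\
 \bigsqcup_{j=1}^q\bigl(U_j\setminus Y_j\bigr).
\end{equation}

\step4
By the definition of a cell and by \eqref{compl}, both $Y_j$ and its complement
are disjoint unions of sets of the form $H$ or $H\setminus H_A$. Here $H$ is an
intersection of at most $\beta$ of the up-sets in Step 3, and $A\in\mathcal C$.

Intersect such a set with a wide box. Slice the box into boxes whose free set
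consists of $g$ variables of colour $A$ from a single part. For a set of the form
$H$, any colour will do. By (b), each slice is contained in $H_A$ or disjoint from
it. By (a) and \eqref{inter}, its intersection with $H$ is
$g/\lambda^{\beta C_{d-1}}$-good.

The sets $U_0$, $U_j$ and $U_j\cup E$ are wide. Hence every term of \eqref{final}
is $g/\lambda^{\beta C_{d-1}}$-good. As $\lambda\ge2$, this number is at least
$|V|/\lambda^{C_d}$.
\end{proof}

\section{Squarefree ideals of small Stanley depth}

We turn to the conjecture \eqref{shen}. Both counterexamples use the
upper-discrete partitions of Shen. By \cite[Proposition 3.3]{Sh09}, if $I$ is
squarefree and $k\le\sdepth(I)$, then $P_I$ has a partition into intervals such
that every interval whose bottom has at most $k$ elements has a top with exactly
$k$ elements. We call it a partition of degree $k$.

The first example is Giraud's hypergraph from Tur\'an theory \cite{Gi}, combined
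with a counting argument of the kind used in \cite{KSSY}.

\begin{thm}\label{four}
Let $n=5r+4$ with $r\ge66$. There is a squarefree monomial ideal $I\subset S$
generated in degree $4$ with $\sdepth(I)<r+4$. Thus \eqref{shen} fails for $d=4$.
\end{thm}

\begin{proof}
Assign each element of $[n]$ independently and uniformly to one of two classes,
rows and columns, and fill the resulting matrix with independent uniform bits. A
$4$-set is an edge if it lies in one class, or if it consists of two rows and two
columns whose four entries have even sum. Every $5$-set contains an edge, because
among three rows, two have sums of the same parity on any two given columns. A
$4$-set is an edge with probability $\frac2{16}+\frac6{16}\cdot\frac12=\frac5{16}$.
Fix an outcome with at most $\frac5{16}\binom n4$ edges, and let $I$ be generated
by the corresponding monomials.

Suppose that $P_I$ has a partition of degree $r+4$. Let $f_i$ count the $i$-sets
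in $P_I$, and let $\beta_i$ count the intervals whose bottom has $i$ elements.
Then
\[
 f_4=\beta_4,\qquad f_5=\beta_5+r\beta_4,\qquad
 f_6=\beta_6+(r-1)\beta_5+\tbinom r2\beta_4 .
\]
Hence $\beta_6=f_6-(r-1)f_5+\binom r2f_4$. Since $f_5=\binom n5$ and
$f_6=\binom n6$, we get
\[
 \frac{\beta_6}{\binom n4}\le\frac{r(5r-1)}6-r(r-1)+\frac5{32}r(r-1)
 =\frac{r(65-r)}{96}<0,
\]
which is impossible.
\end{proof}

In higher degree a different obstruction appears, and it is much stronger.

\begin{thm}\label{expo}
Let $d\ge2$, $\theta=2^{-\floor{d/2}/2}$ and $\theta<p<1$. For all large $n$ there
is a squarefree monomial ideal $I\subset S$ generated in degree $d$ with
$\sdepth(I)<pn$. In particular, \eqref{shen} fails for every $d\ge18$.
\end{thm}

\begin{proof}
Fix $p'$ with $\theta<p'<p$, a large integer $k$, and $\rho>0$ with
$\rho\binom kd\le\frac12$. For each $n$ choose a $d$-uniform hypergraph on $[n]$
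so that the following holds as $n\to\infty$. On $k$ independent uniform vertices,
the induced hypergraph converges in law to the one in which each $d$-set is an
edge independently with probability $\rho$. Random hypergraphs of density $\rho$
have this property almost surely. Let $I_n$ be the edge ideal. Suppose that
$\sdepth(I_n)\ge pn$ for infinitely many $n$, and for these $n$ fix a partition of
degree $\ceil{pn}$.

Let $v_1,v_2,\dots$ be independent uniform vertices, and write
$v_B=\{v_i:i\in B\}$. Any fixed number of them are distinct with probability
tending to $1$. Call a set $e$ of $d$ indices an edge if $v_e$ is one. For
$|B|=k-2$ and $j\notin B$, let $\mathsf T(B,j)$ be the event that $v_B\in P_{I_n}$
and that $v_j$ lies in the top of the interval containing $v_B$. A pair
$\pi\subset[k]$ is \emph{loose} if $\mathsf T([k]\setminus\pi,j)$ holds for both
$j\in\pi$. Along a subsequence, the indicators of the edges and of the events
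$\mathsf T(B,j)$ converge jointly in law to an exchangeable array.

\step1
We claim that the limit array has the following properties.
\begin{enumerate}
\item[(i)] Almost surely, if $e\ne e'$ are the only edges in $[k]$, there are no
loose pairs $\pi\subset e\setminus e'$ and $\pi'\subset e'\setminus e$
simultaneously.
\item[(ii)] Given that $e$ is the only edge in $[k]$, with probability greater
than $1-1/\binom kd$ there are more than $\theta^2\binom k2$ loose pairs disjoint
from $e$.
\end{enumerate}
For (i), suppose that both pairs are loose. The intervals containing
$v_{[k]\setminus\pi}$ and $v_{[k]\setminus\pi'}$ both contain $v_{[k]}$, so they
coincide. This interval then contains $v_{[k]\setminus(\pi\cup\pi')}$, which is
not in $P_{I_n}$.

For (ii), fix an edge $E$ of the hypergraph. Let $N_i$ count the intervals whose
bottom contains $E$ and has $d+i$ elements, and put $\gamma_i=N_i\,i!/n^i$. Add
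$m\ge i$ random vertices to $E$. The probability that they are new and distinct,
and that the resulting set lies in one of these intervals, is
$(1+o(1))\gamma_i\binom mip^{m-i}$, uniformly in $E$. This is at most $1$. For
$m=\floor{i/(1-p)}$, the number $i$ is a mode of the binomial distribution with
parameters $m$ and $1-p$, so $\binom mi(1-p)^ip^{m-i}\ge1/(m+1)$. Therefore
\[
 \gamma_i\le(1+o(1))\frac{k}{1-p}(1-p)^i\qquad(0\le i\le k-d).
\]
Now take $m=k-d$, and let $C$ be the bottom of the interval containing $v_{[k]}$.
The binomial tail bound shows that, given that $e$ is an edge, the event
``$v_e\subset C$ and $k-|C|<p'k$'' has limiting probability exponentially small in
$k$. Given that $e$ is an edge, it is the only one with limiting probability at
least $\frac12$, and in that case $v_e\subset C$. Every pair of indices whose
vertices lie outside $C$ is loose. As $p'>\theta$, this proves (ii) for large $k$.

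\step2
We use the Aldous--Hoover theorem \cite[Theorem 7.22]{Ka}. It represents an
exchangeable array by independent uniform variables $\xi_A$, indexed by finite
sets $A$. The entry at a tuple of distinct indices is a fixed measurable function
of the $\xi_A$ with $A$ contained in that tuple.

Let $\chi_e$ be the indicator that $e$ is an edge. Then
\begin{equation}\label{cond}
 \Pr(\chi_e=1\mid \xi_A,\ A\subsetneq e)=\rho\quad\text{almost surely}.
\end{equation}
To see this, let $\phi_i$, for $i\in e$, be a function of
$(\xi_A)_{A\subset e\setminus\{i\}}$ with $|\phi_i|\le1$. Apply the
Cauchy--Schwarz inequality $d$ times, each time duplicating one index of $e$ and
removing the corresponding $\phi_i$. This gives
\[
 \Bigl|\mathbb E\,(\chi_e-\rho)\prod_{i\in e}\phi_i\Bigr|^{2^d}
 \le\mathbb E\prod_{e'}(\chi_{e'}-\rho)=0,
\]
where $e'$ runs over the $2^d$ transversals of $d$ disjoint pairs of indices. The
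products $\prod_i\phi_i$ span a dense subspace of the square integrable functions
of $(\xi_A)_{A\subsetneq e}$, so \eqref{cond} follows.

Sample the $\xi_A$ with $A\subset[k]$ and $|A|\ne d$. Given these, sample
independently for each $d$-set $e\subset[k]$ two values $\xi_e^0$ and $\xi_e^1$,
from the laws of $\xi_e$ conditioned on $\chi_e=0$ and on $\chi_e=1$. For a
hypergraph $G$ on $[k]$, let $\mathcal A_G$ be the array obtained by using
$\xi_e^1$ for $e\in G$ and $\xi_e^0$ for $e\notin G$. By \eqref{cond},
$\mathcal A_G$ has the law of the limit array on $[k]$ conditioned on its edge set
being $G$.

Let $L_e$ be the set of pairs disjoint from $e$ that are loose in
$\mathcal A_{\{e\}}$. By Step 1 we can fix an outcome in which
$|L_e|>\theta^2\binom k2$ for all $e$, and (i) holds in every
$\mathcal A_{\{e,e'\}}$.

\step3
For pairs $\pi,\pi'\subset[k]$, write $\pi\to\pi'$ if $\pi\subset e$ and
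$\pi'\in L_e$ for some $e$. Suppose that $\pi\to\pi'$ by means of $e$, and
$\pi'\to\pi$ by means of $e'$. Then $\pi\subset e\setminus e'$ and
$\pi'\subset e'\setminus e$. The looseness of $\pi'$ depends only on variables
$\xi_A$ with $A\not\supset\pi'$, so it does not depend on $\xi_{e'}$. Hence $\pi'$
is loose in $\mathcal A_{\{e,e'\}}$. By symmetry so is $\pi$, contrary to (i).
Thus $\to$ defines an oriented graph.

The minimax theorem, applied to the skew-symmetric adjacency matrix of this graph,
gives a probability measure $\nu$ on pairs with
\[
 \nu\{\pi:\pi\to\pi'\}\le\nu\{\pi:\pi'\to\pi\}\qquad\text{for every }\pi'.
\]
The two sets are disjoint, so the left side is at most $\frac12$. Draw
$\floor{d/2}$ pairs independently from $\nu$, and extend their union to a $d$-set
$e$. A pair $\pi'$ can lie in $L_e$ only if all the drawn pairs point to it, which
has probability at most $2^{-\floor{d/2}}=\theta^2$. So
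$\mathbb E|L_e|\le\theta^2\binom k2$, a contradiction.

The last assertion of the theorem holds because $\theta<1/(d+1)$ for $d\ge18$.
\end{proof}

The exponent $C_d$ given by our proof grows very quickly with $d$, and we have not
tried to reduce it. Theorems \ref{main} and \ref{expo} leave the following
question open.

\begin{ques}
Is there, for every $d$, a constant $c_d>0$ such that $\sdepth(I)\ge c_dn$ for all
nonzero monomial ideals $I\subset S$ generated in degrees at most $d$? By Theorem
\ref{expo}, such a constant cannot exceed $2^{-\floor{d/2}/2}$.
\end{ques}

\end{document}
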